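\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\ov}[2]{\langle #1,#2\rangle}
\newcommand{\bint}{\int_0^\infty\frac{b\,db}{2\pi}\,}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ex}{{\rm exp}}

\begin{document}

\title{Parametrization-free tests for the Sivers, Boer-Mulders and
transversity distributions from overlaps of SIDIS spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Christova and Leader used the differences between SIDIS cross sections for
oppositely charged hadrons to test the Gaussian model of the Sivers,
Boer-Mulders and transversity distributions, at leading order and in narrow
$Q^2$-bins. We derive tests that hold to all orders in $\alpha_s$ at leading
power, for any shape of the distributions and for bins of any width. They are
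equalities between overlap integrals of pairs of transverse-momentum spectra.
No Fourier transform of the data is needed. The unmeasured large-$q_T$ tail,
which enters Bessel-weighted asymmetries linearly, enters these tests only
quadratically, and we give explicit bounds on its effect. The same method gives
tests of Collins-Soper evolution and of the Sivers sign change that contain no
non-perturbative input. For functions that decay exponentially in
impact-parameter space, we show that the relations are sufficient as well as
necessary for the factorized form. When they hold, ratios of valence-quark
distributions follow from a linear fit with an explicit error bound.
\end{abstract}

\maketitle

\section{Introduction}

In semi-inclusive deep inelastic scattering (SIDIS) the Sivers, Boer-Mulders
(BM) and transversity distributions are seen only in convolution with
fragmentation functions (FFs). To undo the convolution one normally assumes
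functional forms for these transverse momentum dependent (TMD) functions. If the
fit then fails, it is hard to tell whether the fault lies with those forms or
with the factorization formula itself.

Christova and Leader \cite{CL} proposed to check the usual forms directly, using
the difference cross sections $\sigma^h-\sigma^{\bar h}$, in which only valence
quarks survive \cite{diff}. Their explicit predictions require:

1) leading order in QCD,

2) Gaussian transverse-momentum dependence with constant, flavour-independent
widths,

3) $Q^2$-bins so narrow that evolution inside a bin is negligible.

Here we remove all three conditions. The basic quantity is the \emph{overlap} of
two spectra in the variable $q_T=P_T/z$. In the simplest case it is
\be
\int d^2\bq_T\;F(q_T)\,G(q_T),
\ee
where $F$ and $G$ may come from different bins, targets or processes. Overlaps
have two useful properties:

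a) they depend only on the product of the Fourier transforms of $F$ and $G$, so
a factor can be moved from one spectrum to the other without changing them;

b) large $q_T$ contributes only when \emph{both} spectra are in their tails.

From these we obtain the following results.

1. Exchanging the $z$-bins of two pion difference spectra that contain the same
FF leaves their overlap unchanged, Eq.~(\ref{I}). This relates the Sivers and
unpolarized structure functions, and also the BM and Collins ones. A violation
seen in a finite $q_T$-range constrains all TMD fits at once, Eq.~(\ref{nofit}).

2. The Sivers sign change becomes an equality between two overlaps of SIDIS and
Drell-Yan spectra taken at unrelated values of $Q^2$, Eq.~(\ref{sign}).

3. Collins-Soper evolution becomes a purely perturbative prediction for a ratio
of overlaps, Eqs.~(\ref{II})--(\ref{kappa}).

4. The exchange and evolution relations together imply the factorized form, and
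the valence-quark ratios can then be extracted, Sect.~\ref{sec:extract}.

Earlier work on difference asymmetries stayed at leading order
\cite{CKL,MBB,Barone}. The closest model-independent method is the Bessel
weighting of Boer, Gamberg, Musch and Prokudin \cite{BGMP}, which exploits the
product form of the cross section in impact-parameter space and the cancellation
of the soft factor in ratios. Bermudez Martinez and Vladimirov \cite{BMV} used
such ratios, in narrow $Q$-bins, to isolate the Collins-Soper kernel. Both
methods transform the data over all $q_T$, although factorization holds only for
$q_T\ll Q$. The recent charge correlators \cite{CLP,LLS} sum over all hadrons
and all $z$. For the Sivers effect this makes the fragmentation factor
calculable at small impact parameter, while its long-distance part and the
kernel are still modelled \cite{CLP}. Studies of the sign change use fitted
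functions and a fitted kernel \cite{BPV}.

We take the product form and the valence-quark reduction from these papers. The
idea of eliminating an unknown common factor by convolving two signals crosswise
is known in signal processing as the cross relation \cite{Xu}. To our knowledge
the overlap relations, their error bounds and their sufficiency have not been
given before.

\section{The TMD distribution functions}

We consider $l+N\to l'+h+X$ with one-photon exchange and the usual variables
$x$, $z$, $Q^2$ and $P_T$. By $F(q_T)$ we denote $z^2/x$ times a structure
function of Ref.~\cite{BGMP}, evaluated at $P_T=zq_T$. Our input is the TMD
factorization theorem \cite{Collins,BGMP}. At leading power it states that
\be
F^h(q_T)=\bint J_n(bq_T)\,\tilde F^h(b),\qquad
\tilde F^h=\sum_q H_q(Q)\,f_q(x,b;Q)\,D_q^h(z,b;Q),
\label{fact}
\ee
with a sum over quarks and antiquarks. We call $n$ the \emph{order} of $F$. The
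four cases of interest are:
\be
\begin{array}{l|l|c|c|c}
 & \mbox{structure function} & \;n\; & f & D\\ \hline
U\ \mbox{(unpolarized)} & F_{UU,T} & 0 & \tilde f_1 & \tilde D_1\\
S\ \mbox{(Sivers)} & F_{UT,T}^{\sin(\phi_h-\phi_S)} & 1 &
   -m_pb\,\tilde f_{1T}^{\perp(1)} & \tilde D_1\\
C\ \mbox{(Collins)} & F_{UT}^{\sin(\phi_h+\phi_S)} & 1 &
   \tilde h_1 & m_hb\,\tilde H_1^{\perp(1)}\\
B\ \mbox{(BM)} & F_{UU}^{\cos2\phi_h} & 2 &
   m_pb\,\tilde h_1^{\perp(1)} & m_hb\,\tilde H_1^{\perp(1)}
\end{array}
\ee
All these functions are real. The pair $U,S$ forms the chiral-even \emph{class}
and the pair $C,B$ the chiral-odd class. Members of a class share their FF.

The hard factor $H_q=H_{\bar q}$ is the same in all four cases. It has the form
\be
H_q=e_q^2\,H(Q)\,[1+O(\alpha_s^3)],\qquad
H\equiv\frac{H_u-H_d}{e_u^2-e_d^2}.
\ee
The $O(\alpha_s^3)$ piece comes from graphs in which the photon couples to a
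closed quark loop \cite{CR17}. We call it the singlet term, and we say so
whenever it is neglected.

Evolution from a reference scale $\mu_0$ does not depend on $x$, $z$, flavour or
spin \cite{Collins,CR17}. With $t=\ln(Q^2/\mu_0^2)$,
\be
f(x,b;Q)\,D(z,b;Q)=e^{tK(b)+g_0(t)}f(x,b)\,D(z,b),\qquad
g_0(t)=\int_0^t ds\left[\gamma-\frac{t-s}{2}\,\gamma_K\right].
\label{evol}
\ee
Here $K$ is the Collins-Soper kernel at $\mu_0$, and the perturbative anomalous
dimensions $\gamma$ and $\gamma_K$ are taken at the scale $\mu_0^2e^s$.

We leave $f$, $D$ and $K$ arbitrary. We assume only that each $F$ is square
integrable in the $\bq_T$-plane, which allows the $1/q_T^2$ tails of QCD.

\section{The difference structure functions}

\subsection{Pions on deuterons and protons}

Let $D_q^{h-\bar h}=D_q^h-D_q^{\bar h}$ and $f_{q_V}=f_q-f_{\bar q}$. Charge
conjugation gives $D_{\bar q}^{h-\bar h}=-D_q^{h-\bar h}$. Hence, as in
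\cite{diff},
\be
\tilde F^{h-\bar h}=e^{tK+g_0}\sum_{q=u,d,s,\dots}H_q\,f_{q_V}\,D_q^{h-\bar h}.
\label{valence}
\ee
The isospin rotation $u\leftrightarrow d$, $\pi^+\leftrightarrow\pi^-$ gives
$D_d^{\pi^+-\pi^-}=-D_u^{\pi^+-\pi^-}$. It also makes $D_q^{\pi^+-\pi^-}$ vanish
for $s$ and heavier quarks. So on any target
\be
\tilde F^{\pi^+-\pi^-}=e^{tK(b)+g_0(t)}
\left[H_u\,f_{u_V}(x,b)-H_d\,f_{d_V}(x,b)\right]D_u^{\pi^+-\pi^-}(z,b).
\label{pion}
\ee
The deuteron is an isoscalar, so its own distributions obey
$f_{u_V}=f_{d_V}\equiv f_{Q_V}$. The bracket is then exactly
$(e_u^2-e_d^2)Hf_{Q_V}$, and no nuclear model is needed. Unless stated
otherwise, $F$ below is the $\pi^+-\pi^-$ difference.

\subsection{The integrated structure functions}

We integrate over bins at fixed $q_T$:
\be
F_{a\alpha}(q_T)=\int dx\,dt\;w_a(x,t)\int dz\;v_\alpha(z)\,F(x,z,Q,q_T).
\ee
The label $a$ specifies the target, the structure function and a weight $w_a$ in
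the $(x,Q^2)$-plane. The label $\alpha$ specifies a weight in $z$. The bins may
have any size and shape, provided $v_\alpha$ does not depend on $x$ or $Q^2$.
Only the last factor of (\ref{pion}) depends on $z$, and it depends on neither
$x$ nor $Q^2$. Therefore, within each class,
\be
\tilde F_{a\alpha}(b)=\Phi_a(b)\,\Psi_\alpha(b),
\label{rank1}
\ee
where
\be
\Phi_a=\int dx\,dt\;w_a\,e^{tK+g_0}\,[H_uf_{u_V}-H_df_{d_V}],\qquad
\Psi_\alpha=\int dz\;v_\alpha\,D_u^{\pi^+-\pi^-}.
\ee

\section{Relations between the overlaps}

\subsection{General relations}

Let $F$ and $G$ have orders $n$ and $m$. We define their overlap at a
displacement $\bp$ by
\be
\ov FG_p=\int d^2\bq\;F(|\bq+\bp|)\,G(|\bq|)\,\cos(n\phi'-m\phi),
\label{def}
\ee
where $\phi'$ and $\phi$ are the azimuths of $\bq+\bp$ and $\bq$, measured from
$\bp$. For $n=m$ one may set $p=0$, which gives $2\pi\int q_Tdq_T\,FG$. For
$n\neq m$ one takes a small non-zero $p$. In the Appendix we show that
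\be
\ov FG_p=\bint J_{n-m}(bp)\,\tilde F(b)\,\tilde G(b).
\label{parseval}
\ee

Now take $a$ and $a'$ from the same class. By (\ref{rank1}), both
$\tilde F_{a\alpha}\tilde F_{a'\beta}$ and $\tilde F_{a\beta}\tilde F_{a'\alpha}$
equal $\Phi_a\Phi_{a'}\Psi_\alpha\Psi_\beta$. The orders are fixed by $a$ and
$a'$, so the Bessel function in (\ref{parseval}) is the same for both products.
We obtain the \emph{exchange relation}
\be
\boxed{\;\ov{F_{a\alpha}}{F_{a'\beta}}_p=\ov{F_{a\beta}}{F_{a'\alpha}}_p\;}
\qquad\mbox{for all }p.
\label{I}
\ee
It holds to all orders in $\alpha_s$, including the singlet term. The bins $a$
and $a'$ may lie at different $Q^2$ and belong to different targets. An error in
normalization cancels if it depends only on $a$ or only on $\alpha$. This covers
the luminosity, the target polarization and the dilution factor.

\subsection{A finite range of $q_T$}

Data can be compared with (\ref{fact}) only for $q_T\le\Lambda$, with $\Lambda$
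well below $Q$. Let $\ov FG_p^\Lambda$ be the integral (\ref{def}) restricted to
$|\bq|\le\Lambda$ and $|\bq+\bp|\le\Lambda$, where $p<\Lambda$. We measure the
size of a tail by
\be
\tau_F(R)=\Big[\int_{|\bq|>R}d^2\bq\;F^2\Big]^{1/2}.
\ee
In the omitted region one of the two momenta exceeds $\Lambda$. They differ by
$\bp$, so both exceed $\Lambda-p$. The Cauchy-Schwarz inequality then gives
\be
\left|\ov FG_p-\ov FG_p^\Lambda\right|\le\tau_F(\Lambda-p)\;\tau_G(\Lambda-p).
\label{tail}
\ee
The error is of second order in the tails, and no smoothness is required of
them. For example, if a cut removes $20\%$ of a Gaussian spectrum $U$, it
removes $4\%$ of $\ov UU_0$.

This turns any relation $\ov{F_1}{G_1}_p=\ov{F_2}{G_2}_p$ into a statement about
the measured spectra $F^\ex$. Let $\|\cdot\|$ be the $L^2$ norm on the disc
$q_T\le\Lambda$. Suppose some set of TMD functions describes each of the four
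spectra with
\be
\|F^\ex-F\|\le\epsilon\,\|F^\ex\|,\qquad
\tau_F(\Lambda-p)\le\eta\,\|F^\ex\|.
\ee
Insert $F=F^\ex-(F^\ex-F)$, and likewise for $G$, in $\ov FG_p^\Lambda$. By
Cauchy-Schwarz the three correction terms add up to at most
$(2\epsilon+\epsilon^2)\|F^\ex\|\|G^\ex\|$. Together with (\ref{tail}) this gives
\be
\frac{\left|\ov{F_1^\ex}{G_1^\ex}_p^\Lambda-\ov{F_2^\ex}{G_2^\ex}_p^\Lambda\right|}
{\|F_1^\ex\|\,\|G_1^\ex\|+\|F_2^\ex\|\,\|G_2^\ex\|}
\le2\epsilon+\epsilon^2+\eta^2 .
\label{nofit}
\ee
The left side contains only data with $q_T\le\Lambda$. If it exceeds the right
side, then \emph{no} TMD functions with tails below $\eta$ can describe the data
to accuracy $\epsilon$, whatever the parametrization, kernel or perturbative
order.

To see what accuracy to expect in QCD, assume
\be
|F|\le\frac{A_F}{q_T^2+\sigma}\quad\mbox{for all }q_T,\qquad
|F^\ex-F|\le\frac{c\,A_F}{Q^2}\quad\mbox{for }q_T\le\Lambda,
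\label{envelope}
\ee
and likewise for $G$, with $Q$ the lowest scale in the bins. Up to logarithms
this is the standard power counting \cite{BBDM}: a $1/q_T^2$ tail, and
corrections of relative size $(q_T^2+\sigma)/Q^2$. We integrate these bounds
directly, using $\tau_F^2(R)\le\pi A_F^2/(R^2+\sigma)$ and
$\int_{|\bq|\le\Lambda}d^2\bq\,|F|\le\pi A_F\ln(1+\Lambda^2/\sigma)$. The result is
\be
\left|\ov{F^\ex}{G^\ex}_p^\Lambda-\ov FG_p\right|\le\frac{\pi A_FA_G}{\sigma}
\left[\frac{\sigma}{(\Lambda-p)^2+\sigma}
+\frac{2c\,\sigma}{Q^2}\ln\Big(1+\frac{\Lambda^2}{\sigma}\Big)
+\frac{c^2\sigma\Lambda^2}{Q^4}\right].
\label{power}
\ee
The prefactor is the overlap of the two bounding curves. If $\Lambda$ is a fixed
fraction of $Q$ and $p\le\Lambda/2$, the bracket is of order
$(\sigma/Q^2)\ln(Q^2/\sigma)$. Thus the cut costs no more than an ordinary power
correction. Note that $\sigma$ is the squared width at the scale $Q$, and so
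includes the broadening due to evolution.

The same cut changes a Bessel-weighted cross section by
$2\pi\int_\Lambda^\infty q_Tdq_T\,J_n(bq_T)F$, which is of first order in the
tail (see also \cite{BGMP}). For $F=A_F/q_T^2$ it falls as
$A_F(b\Lambda)^{-3/2}$. The bound (\ref{envelope}) alone guarantees only
$A_F(b\Lambda)^{-1/2}$, and for $b\Lambda\lesssim1$ there is no suppression.

In the unpolarized relation the tails also cancel in part between the two sides.
For $\sigma\ll q_T^2\ll Q^2$ the order-$\alpha_s$ result of \cite{BBDM} reads,
for a charge difference,
\be
U=\frac{\alpha_s}{2\pi^2q_T^2}\,f(x)D(z)
\left[2C_F\ln\frac{Q^2}{q_T^2}-3C_F+\xi(x)+\chi(z)\right].
\ee
Here $f$ and $D$ are the collinear valence combinations, including the quark
charges, $\xi=(P_{qq}\otimes f)/f$ and $\chi=(D\otimes P_{qq})/D$. With
$U_{jk}=U(x_j,z_k)$ at a common $Q$, the difference of the integrands in
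(\ref{I}) at $p=0$ is
\be
U_{11}U_{22}-U_{12}U_{21}=-\Big(\frac{\alpha_s}{2\pi^2q_T^2}\Big)^2
f(x_1)f(x_2)D(z_1)D(z_2)\,[\xi(x_1)-\xi(x_2)]\,[\chi(z_1)-\chi(z_2)].
\ee
The Sudakov logarithm has dropped out at this order.

\section{Relations between the Sivers and unpolarized structure functions}

\subsection{The $z$-dependence in SIDIS}

For deuterons and for protons, Eq.~(\ref{I}) gives
\be
\ov{S_{a\alpha}}{U_{a'\beta}}_p=\ov{S_{a\beta}}{U_{a'\alpha}}_p .
\label{SU}
\ee
For smooth spectra we can expand
$\ov SU_p=\int d^2\bq\,S(|\bq|)\,U(|\bq-\bp|)\cos\phi$ to first order in $p$.
This gives the one-dimensional form
\be
\int q_Tdq_T\;S_{a\alpha}\,\frac{\partial U_{a'\beta}}{\partial q_T}
=\int q_Tdq_T\;S_{a\beta}\,\frac{\partial U_{a'\alpha}}{\partial q_T}.
\ee

\subsection{Simplification for Gaussian parametrizations}

Suppose $\tilde U=N_U\,e^{-\sigma_Ub^2/4}$ and
$\tilde S=N_S\,b\,e^{-\sigma_Sb^2/4}$, where the four parameters are arbitrary
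non-zero functions of $z$. Then (\ref{parseval}) gives
\be
\ov{S(z_1)}{U(z_2)}_p=N_S(z_1)N_U(z_2)\,\frac{2p}{\pi s^2}\,e^{-p^2/s},\qquad
s=\sigma_S(z_1)+\sigma_U(z_2).
\ee
So (\ref{SU}) holds for all $p$ if and only if $\sigma_S-\sigma_U$ and $N_S/N_U$
are independent of $z$. In the model of \cite{CL} one has
$\sigma_U=\langle k_\perp^2\rangle+\langle p_\perp^2\rangle/z^2$, and hence
$\sigma_S=\langle k_\perp^2\rangle_S+\langle p_\perp^2\rangle/z^2$ with a
constant $\langle k_\perp^2\rangle_S$. Then
\be
\frac{\int d^2\bq\,S}{\int d^2\bq\,U}=\frac{N_S}{N_U}\sqrt{\frac{\pi}{\sigma_S}}
\;\propto\;\frac{z}{\sqrt{\langle p_\perp^2\rangle+z^2\langle k_\perp^2\rangle_S}},
\ee
which is the prediction of Christova and Leader. Data that violate their formula
but satisfy (\ref{SU}) count against the Gaussian model only. Data that violate
(\ref{SU}) cannot be described by (\ref{pion}) at all.

\subsection{The sign change in the Drell-Yan process}

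Consider $\pi^\mp N^\uparrow\to l^+l^-X$, integrated over the lepton angles. In
the c.m.\ frame let $\hat{\bf P}$ be the nucleon direction, ${\bf S}_T$ its spin
and $\bq_T$ the transverse momentum of the pair. We write
\be
d\sigma^{\pi^-}-d\sigma^{\pi^+}\;\propto\;
U^{DY}(q_T)+{\bf S}_T\cdot(\hat{\bf P}\times\hat\bq_T)\,S^{DY}(q_T).
\ee
In SIDIS the same triple product is $|{\bf S}_T|\sin(\phi_h-\phi_S)$. In both
processes $\bq_T$ is the quark transverse momentum plus an azimuthally symmetric
contribution. So $S^{DY}$ and $S$ follow the same sign convention.

Factorization has the form (\ref{fact}), with a time-like hard factor
$H_q^{DY}$ and with $D_q$ replaced by the pion distribution $f_{\bar q/\pi}$
\cite{Collins}. The difference $P_q=f_{\bar q/\pi^-}-f_{\bar q/\pi^+}$ obeys
$P_{\bar q}=-P_q$ and $P_d=-P_u$, and vanishes for the other flavours, by the
arguments that led to (\ref{pion}). The nucleon therefore enters through
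$H_u^{DY}f_{u_V}-H_d^{DY}f_{d_V}$.

In both processes the nucleon factor is thus proportional to
$f^V=e_u^2f_{u_V}-e_d^2f_{d_V}$. This is exact on deuterons, and holds up to the
singlet term on protons. Now fix $x$. Integrate SIDIS over any range of $z$ and
$Q^2$, and Drell-Yan over any range of $x_\pi$ and $Q^2$, using within each
process the same weight for $U$ and $S$. Then
\be
\tilde U=f_U^V\,X,\qquad \tilde S=f_S^V\,X,\qquad
\tilde U^{DY}=f_U^V\,Y,\qquad \tilde S^{DY}=-f_S^V\,Y.
\ee
The functions $X(b)$ and $Y(b)$ contain the hard factors, the evolution, and the
FF or pion distribution. The minus sign is the predicted sign change
\cite{Collins02}. From (\ref{parseval}),
\be
\boxed{\;\ov{S^{DY}}{U}_p=-\,\ov{S}{U^{DY}}_p\;}
\label{sign}
\ee
Each side contains $X$ once and $Y$ once, so no evolution between the two
experiments has to be computed. Eq.~(\ref{sign}) tests the magnitude of the
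Sivers function as well as its sign, and it remains valid if that function has
nodes. It requires beams of both pion charges.

\section{Relations between the BM, Collins and Sivers structure functions}

\subsection{BM and Collins}

The structure functions $B$ and $C$ share the Collins FF. For any choice of
proton and deuteron targets, Eq.~(\ref{I}) gives
\be
\ov{B_{a\alpha}}{C_{a'\beta}}_p=\ov{B_{a\beta}}{C_{a'\alpha}}_p .
\label{BC}
\ee
The corresponding relation in \cite{CL} contains three Gaussian widths.
Eq.~(\ref{BC}) contains no parameters.

\subsection{BM and Sivers on deuterons}

It is often assumed that the BM function is proportional to the Sivers function
\cite{CL,CKL}. Consider the weaker hypothesis
$f^{BM}_{Q_V}(x,b)=\lambda(b)f^{Siv}_{Q_V}(x,b)$, with $\lambda$ arbitrary.
Choose two weights $w_1$ and $w_2$, and use them for both structure functions.
Then $\Phi^{BM}_j=\lambda\,\Phi^{Siv}_j$ for $j=1,2$, and (\ref{parseval}) gives
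\be
\ov{B_{1\alpha}}{S_{2\beta}}_p=\ov{B_{2\alpha}}{S_{1\beta}}_p .
\label{BS}
\ee
This tests the hypothesis with full evolution. These data cannot test whether
$\lambda$ is a constant, because a factor $\lambda(b)$ can be absorbed in the
Collins FF and the transversity.

\section{Relations between different $Q^2$-bins}

\subsection{General relations}

Let $g(t)=g_0(t)+\ln H$, which is known from perturbation theory. Take bins in
$t$ with a common profile $u$ of any width, displaced in steps of $L$:
\be
F_k(q_T)=\int dt\;u(t-kL)\,e^{-g(t)}\int dx\,dz\;w(x)\,v(z)\,F(x,z,Q,q_T).
\label{Fk}
\ee
On a deuteron, Eq.~(\ref{pion}) shows that $e^{-g}\tilde F$ depends on $t$ only
through $e^{tK(b)}$. Shifting the integration variable gives
\be
\tilde F_k=\rho^k\,\tilde F_0,\qquad \rho(b)=e^{LK(b)},
\ee
with the same $\rho$ for every structure function. So for any $F$ and $G$, from
the same class or not, we have the \emph{evolution relation}
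\be
\boxed{\;\ov{F_k}{G_{k'}}_p=\ov{F_l}{G_{l'}}_p\;}\qquad
\mbox{whenever }k+k'=l+l'.
\label{II}
\ee
If the singlet term is neglected, $e^{tK+g}$ factors out of the flavour sum in
(\ref{fact}). Then (\ref{II}) holds on any target and for any single hadron
species, with no need for a charge difference. With $F$ and $G$ from different
targets or hadrons it tests the universality of $K$, whose status at large $b$
is discussed in \cite{V26}.

\subsection{Simplification for narrow bins}

Take three scales $Q_-$, $Q$ and $Q_+$ with $Q_\pm^2=e^{\pm L}Q^2$, at the same
$x$ and $z$. The kernel cancels in $\tilde F(Q_-)\tilde F(Q_+)/\tilde F(Q)^2$, so
\be
\frac{\int q_Tdq_T\,F(Q_-,q_T)\,F(Q_+,q_T)}{\int q_Tdq_T\,F(Q,q_T)^2}=\kappa,
\qquad
\ln\kappa=g(t+L)+g(t-L)-2g(t).
\label{three}
\ee
We evaluate this from $\ln\kappa=\int_{-L}^Lds\,(L-|s|)\,g''(t+s)$. By
(\ref{evol}), $g''=-\gamma_K/2+d\gamma/dt+d^2\ln H/dt^2$. For
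$a_s=\alpha_s/4\pi$ and $n_f$ massless flavours one has \cite{CR17}
\be
\gamma_K=8C_Fa_s\Big[1+a_s\Big(\frac{67}{3}-\pi^2-\frac{10}{9}n_f\Big)\Big]+O(a_s^3),
\qquad \gamma=6C_Fa_s+O(a_s^2),
\ee
and $da_s/dt=-(11-2n_f/3)a_s^2+O(a_s^3)$. Since $\ln H=O(a_s)$, its second
derivative is $O(a_s^3)$. The part of $g''(t+s)$ linear in $s$ integrates to
zero. With $\alpha_s$ taken at $Q$, we find
\be
\ln\kappa=-\frac{C_F\alpha_s}{\pi}\,L^2
\left[1+\frac{\alpha_s}{4\pi}\Big(\frac{233}{6}-\pi^2-\frac{19}{9}n_f\Big)\right]
+O(\alpha_s^3).
\label{kappa}
\ee
For $\alpha_s=0.18$, $n_f=5$ and $e^L=3$ this gives $\kappa\simeq0.89$. The same
number applies to $U$, $S$, $C$ and $B$, at every $x$ and $z$, although the
spectra themselves are non-perturbative.

\section{Kaons, unidentified hadrons and the Cahn effect}

For a general hadron, Eq.~(\ref{valence}) gives
$\tilde F_{a\alpha}=\sum_q\Phi_a^q\Psi_\alpha^q$, where $\alpha$ now also labels
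the species. We neglect heavy-quark asymmetries. Within a class this matrix then
has rank at most $r=3$ at each $b$. The bound $r$ drops by one if
$f_s=f_{\bar s}$. It also drops by one on a deuteron if the singlet term is
neglected, since then $\Phi^u_a=4\Phi^d_a$. When both conditions hold,
Eqs.~(\ref{I}), (\ref{SU}), (\ref{BC}) and (\ref{BS}) apply to kaons and
unidentified hadrons, and $\alpha,\beta$ may refer to different species.

Otherwise we use the vanishing of the minors of size $N=r+1$. Put
${\bf F}(\bq)=e^{in\phi}F(|\bq|)$ and let $*$ denote convolution in the plane.
For spectra that obey the first bound in (\ref{envelope}),
\be
\sum_\omega{\rm sgn}(\omega)\,
\big({\bf F}_{1\omega(1)}*\cdots*{\bf F}_{N\omega(N)}\big)(\bp)=0,
\label{det}
\ee
where $\omega$ runs over the permutations of the $N$ hadron bins. Indeed, the
order depends only on the row, so by (\ref{FT}) the Fourier transform of the
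left side is a phase times $\det\tilde F_{a\alpha}$. The error caused by the cut
is again of order $\Lambda^{-2}$, up to logarithms (see the Appendix).

Eq.~(\ref{det}) also deals with the Cahn effect \cite{Cahn}, a $1/Q^2$
contribution to $B$ that is important at COMPASS energies \cite{CKL}. In its
parton-model form it is the convolution of
$(2k_\perp^2/Q^2)\cos2(\phi_k-\phi_h)\,f_1$ with $D_1$. For pions we then have
\be
\tilde U_\alpha=\Phi^U\Psi_\alpha^{\rm even},\qquad
\tilde C_\alpha=\Phi^C\Psi_\alpha^{\rm odd},\qquad
\tilde B_\alpha=\Phi^B\Psi_\alpha^{\rm odd}+\Phi^{\rm Cahn}\Psi_\alpha^{\rm even}.
\ee
These three rows are linearly dependent. So (\ref{det}), with rows $U,C,B$ and
three $z$-bins, is a version of (\ref{BC}) that holds for a Cahn term of any
size. Other $1/Q^2$ corrections \cite{BP} are not removed.

\section{Sufficiency of the tests and extraction of the distributions}
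\label{sec:extract}

In this section we assume that $e^{\delta b}\tilde F(b)$ is square integrable
for some $\delta>0$. Such decay is expected from confinement \cite{large-b}. We
use the following fact, proved in the Appendix:

\emph{Uniqueness.} If $\int b\,db\,e^{\delta b}|h(b)|<\infty$, and
$\int b\,db\,J_\nu(bp)h(b)=0$ for a fixed integer $\nu$ and infinitely many $p$
in an interval $(0,p_0]$, then $h=0$ almost everywhere.

\subsection{Sufficiency}

Let $F_{a\alpha k}$, with $k=0,1,\dots$, be a finite array of spectra labelled as
in (\ref{Fk}). We do \emph{not} assume that they factorize. Assume that each
class has a reference entry $F_{a_0\alpha_00}$ whose transform is non-zero almost
everywhere. Suppose that (\ref{I}) and (\ref{II}) hold for $0<p\le p_0$, however
small $p_0$ is. We show that
\be
\tilde F_{a\alpha k}(b)=\Phi_a(b)\,\Psi_\alpha(b)\,\rho(b)^k
\label{full}
\ee
in each class, with real functions and a common $\rho$.

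By (\ref{parseval}) and the uniqueness property, each relation between overlaps
implies the same relation between the products of transforms, for almost all
$b$. Let $G_k$ be the chiral-even reference entry in the $k$-th bin, and set
$\rho=\tilde G_1/\tilde G_0$. Eq.~(\ref{II}) gives
$\tilde F_{a\alpha,k+1}\tilde G_0=\tilde F_{a\alpha k}\tilde G_1$, and so
$\tilde F_{a\alpha k}=\rho^k\tilde F_{a\alpha0}$. Eq.~(\ref{I}) gives
$\tilde F_{a\alpha0}\tilde F_{a_0\alpha_00}=\tilde F_{a\alpha_00}\tilde F_{a_0\alpha0}$.
Hence (\ref{full}) holds with
\be
\Phi_a=\tilde F_{a\alpha_00},\qquad
\Psi_\alpha=\tilde F_{a_0\alpha0}/\tilde F_{a_0\alpha_00}.
\ee

Thus every identity that follows from the form (\ref{full}) already follows from
(\ref{I}) and (\ref{II}). They leave untested the inequalities, such as $\rho>0$
and the positivity bounds, and the matching to collinear functions at small $b$.

\subsection{Extraction}

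Let $\Phi',\Psi'$ be a second solution of (\ref{full}), and put
$\lambda=\Psi_{\alpha_0}/\Psi'_{\alpha_0}$. Comparing the entries with
$\alpha=\alpha_0$ gives $\Phi'_a=\lambda\Phi_a$. Those with $a=a_0$ then give
$\Psi'_\alpha=\Psi_\alpha/\lambda$. Conversely, any such rescaling leaves the
spectra unchanged. So the spectra fix the distributions up to exactly one
function of $b$ in each class. What they determine are the ratios, which are the
quantities aimed at by Bessel weighting \cite{BGMP}. At fixed $x$ these are
\be
\frac{\tilde S_d}{\tilde U_d}=-m_pb\,\frac{\tilde f_{1T}^{\perp(1)Q_V}}{\tilde f_1^{Q_V}},\qquad
\frac{\tilde B_d}{\tilde C_d}=m_pb\,\frac{\tilde h_1^{\perp(1)Q_V}}{\tilde h_1^{Q_V}},\qquad
\frac{\tilde F_p}{\tilde F_d}=\frac{4f_{u_V}-f_{d_V}}{3(f_{u_V}+f_{d_V})},\qquad
\frac{\tilde F_{k+1}}{\tilde F_k}=e^{LK}.
\ee
The third ratio gives $f_{d_V}/f_{u_V}$ in the proton for each distribution,
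including transversity. It alone neglects nuclear effects and the singlet term.

Let $R(b)=\tilde F/\tilde G$ be one of these ratios, where $F$ and $G$ have
orders $n$ and $m$, and $\tilde G\neq0$ almost everywhere. It can be found without
transforming the data. Average the displaced spectrum over the azimuth $\theta$
of $\bp$:
\be
G_p(|\bq|)=e^{-in\phi}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
e^{i(n-m)\theta}\,{\bf G}(\bq-\bp).
\label{Gp}
\ee
This is a spectrum of order $n$ with transform $J_{n-m}(bp)\tilde G$ (see the
Appendix). Choose distinct $p_1,p_2,\dots$ in $(0,p_0]$ and put
$R_N(b)=\sum_{j=1}^Nc_jJ_{n-m}(bp_j)$. Eq.~(\ref{parseval}) at zero displacement
gives
\be
\bint\tilde G^2\,(R-R_N)^2=\int d^2\bq\,\Big(F-\sum_{j=1}^Nc_jG_{p_j}\Big)^2 .
\label{lsq}
\ee
The best $c_j$ therefore follow from a linear least-squares fit of $F$ by
displaced copies of $G$. The residual of that fit equals the weighted squared
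error of $R_N$.

The minimum of (\ref{lsq}) tends to zero as $N\to\infty$. To see this, note that
$R$ belongs to the Hilbert space with weight $b\,\tilde G^2$. Let $y$ be an
element of that space orthogonal to all the $J_{n-m}(bp_j)$. By Cauchy-Schwarz,
$h=y\,\tilde G^2$ meets the conditions of the uniqueness property, so $y=0$. The
Bessel functions therefore span a dense subspace.

Finally let $\Lambda>2p_0$. For $|\bq|\le\Lambda-p_0$ the integrand on the right
of (\ref{lsq}) needs only $q_T\le\Lambda$. For the rest we use the triangle
inequality and $\tau_{G_p}(\Lambda-p_0)\le\tau_G(\Lambda-2p_0)$, which follows
from (\ref{Gp}). For any $c_j$,
\be
\bint\tilde G^2(R-R_N)^2\le
\int_{|\bq|\le\Lambda-p_0}\!\!d^2\bq\,\Big(F-\sum_jc_jG_{p_j}\Big)^2
+\Big[\tau_F(\Lambda-p_0)+\tau_G(\Lambda-2p_0)\sum_j|c_j|\Big]^2 .
\label{cert}
\ee
In practice one minimizes this whole bound. Its last term limits the resolution
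that a finite $q_T$-range allows. Related limits appear in non-parametric TMD
fits \cite{pixel}.

\section{Conclusions}

We have expressed the leading-power factorization of the SIDIS difference cross
sections as relations between overlaps of $q_T$-spectra. They require no
parametrization and no Fourier transform of the data.

1) The exchange relation (\ref{I}) holds for $\pi^+-\pi^-$ on any target, to all
orders in $\alpha_s$ and for bins of any width. It contains the Sivers
$z$-dependence of \cite{CL} as its Gaussian special case.

2) The evolution relation (\ref{II}) and the sign-change relation (\ref{sign})
contain no non-perturbative input. They are exact on deuterons, and hold on
protons up to a three-loop singlet term.

3) A cut on $q_T$ affects these relations only at second order in the tails.
Through (\ref{nofit}), a violation constrains all TMD fits at once.

4) For exponentially decaying functions the relations are also sufficient. The
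valence-quark ratios then follow from a linear fit, with the error bound
(\ref{cert}).

The sufficiency statement concerns the uncut overlaps; with a cut, the relations
can be checked only within the stated bounds. We have not analysed data or
estimated statistical errors. The tests need spectra binned in $P_T/z$. At
present fixed-target energies $\sigma/Q^2$ is not small, so a violation there
may measure the power corrections. The natural place for precise SIDIS tests is
the Electron-Ion Collider.

\section*{Appendix}

\emph{The overlap formula.} For integer $\nu$,
\be
\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{\pm i\bb\cdot\bq}\,e^{i\nu\phi}
=(\pm i)^\nu e^{i\nu\phi_b}J_\nu(b|\bq|),
\label{ang}
\ee
where $\phi$ and $\phi_b$ are the azimuths of $\bq$ and $\bb$. For
${\bf F}=e^{in\phi}F$, Eq.~(\ref{fact}) is therefore equivalent to
\be
\int d^2\bq\;e^{i\bb\cdot\bq}\,{\bf F}(\bq)=i^ne^{in\phi_b}\tilde F(b).
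\label{FT}
\ee
Plancherel's theorem, followed by (\ref{ang}) for the $\phi_b$ integral, gives
\be
\int d^2\bq\;{\bf F}(\bq+\bp)\,{\bf G}^*(\bq)
&=&\int\frac{d^2\bb}{(2\pi)^2}\,e^{-i\bb\cdot\bp}\,i^{\,n-m}e^{i(n-m)\phi_b}\tilde F\tilde G\nn
&=&e^{i(n-m)\theta}\bint J_{n-m}(bp)\,\tilde F\tilde G .
\ee
Setting $\theta=0$ and taking the real part gives (\ref{parseval}).

The transform of ${\bf G}(\bq-\bp)$ is $e^{i\bb\cdot\bp}i^me^{im\phi_b}\tilde G$.
By (\ref{ang}), its average with the weight $e^{i(n-m)\theta}$ is
$i^ne^{in\phi_b}J_{n-m}(bp)\tilde G$. This proves the statement after (\ref{Gp}).

\emph{The uniqueness property.} Eq.~(\ref{ang}) implies
$|J_\nu(bp)|\le e^{b|{\rm Im}\,p|}$ for complex $p$. So
$I(p)=\int b\,db\,J_\nu(bp)h(b)$ is analytic in the strip $|{\rm Im}\,p|<\delta$.
Its zeros accumulate at a point of $[0,p_0]$, which lies inside the strip, so
$I$ vanishes identically. By (\ref{ang}), the integrable function
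$e^{i\nu\phi_b}h(b)$ then has zero Fourier transform. Hence $h=0$ almost
everywhere.

\emph{The cut in Eq.~(\ref{det}).} Under the first bound in (\ref{envelope}) each
${\bf F}$ lies in $L^s$ for all $s>1$. The Young and Hausdorff-Young inequalities
then justify the convolution theorem for $N$ factors. Each term of (\ref{det}) is
an integral over $\bq_1,\dots,\bq_N$ with $\sum_j\bq_j=\bp$. The cut omits the
region where the largest modulus, $q$, exceeds $\Lambda>p$. There the second
largest modulus is at least $(q-p)/(N-1)$. We eliminate that momentum with the
constraint and bound its factor using (\ref{envelope}). Each of the other $N-2$
momenta is integrated over a disc of radius $q$. There are $N(N-1)$ choices for
the two largest momenta, so the omitted part of each term is at most
\be
N(N-1)\prod_{j=1}^NA_j\int_\Lambda^\infty
\frac{2\pi q\,dq\;[\pi\ln(1+q^2/\sigma)]^{N-2}}
{(q^2+\sigma)\,[(q-p)^2/(N-1)^2+\sigma]}
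=O\!\left(\frac{\ln^{N-2}(\Lambda^2/\sigma)}{\Lambda^2}\right).
\ee

\end{document}
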